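\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\pa{\partial}
\newcommand\ep{\epsilon}
\newcommand\RR{\mathbb R}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cO{\mathcal O}
\newcommand\cR{\mathcal R}
\newcommand\cS{\mathcal S}
\newcommand\tz{\tilde z}
\newcommand\hot{\mathbin{\hat\otimes}}
\newcommand\WF{\operatorname{WF}}
\newcommand\dv{\operatorname{div}}
\newcommand\supp{\operatorname{supp}}
\newcommand\Diffb{\operatorname{Diff}_{\mathrm b}}
\newcommand\Id{\operatorname{Id}}

\begin{document}

\title[The resolvent with no rate of decay]{The resolvent on asymptotically conic spaces with no rate of decay}
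\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a Laplace-type operator on a manifold with an asymptotically conic end. Hassell and Vasy showed that its outgoing resolvent kernel is the sum of a pseudodifferential operator and Legendre distributions, provided that the perturbation is smooth at infinity and of short range or gravitational type. We prove such a structure theorem assuming only that the metric, magnetic and potential perturbations tend to zero together with their scale-invariant derivatives. The kernel is described in coordinates adapted to the eikonal equation. Polar coordinates suffice under a Dini condition, and this condition is sharp. For polyhomogeneous coefficients, which include all smooth long range perturbations, we obtain complete expansions.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a compact connected manifold of dimension $n\ge2$, with boundary $Y$ and interior $M$. Near $Y$ we use coordinates $(r,y)$, where $x=1/r$ defines the boundary, and we let $g_0=dr^2+r^2h$ be the cone over a metric $h$ on $Y$. A smooth function on $M$ belongs to $S^m$ if all its derivatives $(r\pa_r)^j\pa_y^\alpha$ are $O(r^m)$. It belongs to $S^o$ if they all tend to zero as $r\to\infty$, uniformly in $y$. We study
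\[
H=(d-iA)^*(d-iA)+V\quad\text{on }L^2(M,dg),
\]
where $g$ is a Riemannian metric, $A$ a real one-form and $V$ a real function, all smooth on $M$. By the \emph{coefficients} of $H$ we mean $V$ and the components of $g-g_0$ and $A$ in the frame $dr$, $r\,dy$. Our only assumption is that they lie in $S^o$.

The kernel of the outgoing resolvent $R(\lambda^2+i0)$ was analyzed by Hassell and Vasy \cite{HV1,HV2}, building on work of Melrose \cite{Me} and Melrose--Zworski \cite{MZ}. Theorem 1.1 of \cite{HV2} writes it as the sum of a scattering pseudodifferential operator, an intersecting Legendre distribution and a Legendre conic pair. There the coefficients are smooth on $X$, hence $O(1/r)$. They are also of short range or `gravitational' type, so that the $1/r$ term of the symbol in the radial direction does not depend on $y$. For other smooth coefficients, \cite[\S5]{HV2} observes that variable exponents and logarithms arise, but does not complete the construction. The later versions of the theorem at high energy \cite{HW} and low energy \cite{GHS}, and their recent applications \cite{JZ}, concern smooth coefficients for which that term vanishes.

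For more general perturbations, the results we know of concern other objects. The scattering matrix is a Fourier integral operator for smooth long range coefficients \cite{V1}, and on $\RR^n$ for coefficients in $S^{-\delta}$, $\delta>0$ \cite{N}. The behaviour of $R(\lambda^2+i0)f$ for a fixed decaying $f$ is studied in \cite{HS,ACH,V3,IS}. Here we describe the whole kernel, with no smoothness at $\pa X$, no gravitational condition and no rate of decay.

\begin{thm}\label{main}
Let the coefficients of $H$ lie in $S^o$ and let $\lambda>0$. Then $\lambda^2$ is not an eigenvalue, the limit $R(\lambda^2+i0)$ exists, and its kernel is
\[
R(\lambda^2+i0)=B+G+K.
\]
Here $B$ is a scattering pseudodifferential operator of order $-2$, $G$ is an intersecting Legendre distribution and $K$ is a Legendre conic pair, in the sense of Definition~\ref{classes}.
\end{thm}

The orders are those of \cite{HV2}, but the distributions are adapted to $H$ in two ways. First, their phases parametrize the flow of the full symbol of $H$ rather than that of the cone. Second, the spherical wave $e^{i\lambda r}r^{-(n-1)/2}$ is replaced by $e^{i\Phi}m$, where $\Phi$ and $m$ solve the eikonal and transport equations, and the angular variable is transported along the rays of $\Phi$. Such eikonal coordinates were used in scattering theory by Agmon, Cruz-Sampedro and Herbst \cite{ACH}. The next theorem identifies the rates of decay at which they can be dispensed with.

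\begin{thm}\label{dini}
\emph{(i)} Suppose that every coefficient $c$ satisfies
\begin{equation}\label{Dini}
\int^\infty\sup_y|(r\pa_r)^j\pa_y^\alpha c|\,\frac{dr}r<\infty\quad\text{for all }j,\alpha.
\end{equation}
Then Theorem~\ref{main} holds with polar coordinates in place of eikonal coordinates, $r^{-(n-1)/2}$ in place of $m$, and bounded conormal functions in place of the class $\cB$. Moreover $R(\lambda^2+i0)f\in e^{i\Phi}S^{-(n-1)/2}$ for every Schwartz function $f$.

\emph{(ii)} Let $\omega(r)$ decrease to zero, with $\int^\infty\omega\,dr/r=\infty$. There are a potential $V$ on $\RR^n$, with $|\pa^\alpha V|\le C_\alpha\omega(r)r^{-|\alpha|}$ for large $r$, and a Schwartz function $f$, such that $r^{(n-1)/2}R(1+i0)f$ is unbounded.
\end{thm}

Our last result covers the case left unfinished in \cite{HV2}. The variables $b$, $t=b/r$ and $t'=b/r'$ are those of Definition~\ref{families}; $b$ measures the closest approach of a trajectory.

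\begin{thm}\label{phg}
Suppose that the coefficients are polyhomogeneous, with positive real exponents. Then $\Phi/r$, the symbol of $B$, and all phases and amplitudes in Theorem~\ref{main} can be chosen polyhomogeneous, the latter jointly in $1/b$, $t$ and $t'$. If the coefficients are smooth on $X$, only terms $x^j(\log x)^k$ with integers $0\le k\le j$ occur, where $x$ stands for any of the boundary variables.
\end{thm}

The energy is fixed throughout, and we claim no uniformity as $\lambda\to0$ or $\lambda\to\infty$.

The parametrix of \cite{HV2} is built on the Legendre submanifold of the exact cone. This is not possible here, since at scale $b$ the true action can differ from the conic one by almost $b$. Instead we construct the resolvent only along pieces of trajectory that turn through a small angle. Such a piece may still run out to infinity, and in eikonal coordinates it does so in finite time. A commutator identity then expresses the rest of the resolvent as a composition of finitely many pieces, because the total angle is $\pi$. The use of outgoing WKB parametrices together with microlocal resolvent estimates goes back to Isozaki and Kitada \cite{IK}. Unlike \cite{HV2}, we use the limiting absorption principle, which we prove under our assumptions.

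Section~\ref{sec:prelim} introduces the coordinates and the classes of distributions, and Section~\ref{sec:calculus} gives their calculus. Section~\ref{sec:radiation} treats the radiation condition. The small-angle parametrix is constructed in Section~\ref{sec:parametrix}, and Theorem~\ref{main} is proved in Section~\ref{sec:resolvent}. The other two theorems are proved in Section~\ref{sec:rates}.

\emph{Notation and conventions.} We write $\cS=\dot C^\infty(X)$ for the Schwartz space and $\Diffb$ for the operators generated by $r\pa_r$ and $\pa_y$. The Laplacian is positive, and kernels are taken with respect to $dg$. The symbol $\hot$ denotes spaces of kernels with product-type estimates in the left and right variables. For kernels, $O(b^{-\infty})$ refers to $\cS\hot\cS$ unless another space is named. Families depend continuously on $b$ and are considered for $b$ large.

\section{Preliminaries}\label{sec:prelim}

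Replacing $g,r,V$ by $\lambda^2g,\lambda r,\lambda^{-2}V$, we may assume that $\lambda=1$. Put $P=H-1$ and $R=R(1+i0)$.

\subsection{Scattering calculus}
We use the scattering calculus with symbols that need not be classical; see \cite{Me,V2}. Let $\Psi^{m,l}$ be the class with order $m$ in the fibre and growth $r^l$, and let $\WF$, $\WF'$ be the scattering wavefront sets. Write covectors as $\zeta=\xi\,dr+r\mu\cdot dy$. The symbol of $P$ is
\[
p=|\zeta-A|_g^2+V-1 .
\]
It is elliptic except on the set $\Sigma=\{\xi^2+|\mu|^2=1\}$ over $\pa X$, which contains the radial sets $\cR_\pm=\{\xi=\pm1,\ \mu=0\}$. For bounded $\zeta$,
\begin{equation}\label{flow}
H_pr=2\xi+o(1),\qquad rH_p\xi=2|\mu|^2+o(1).
\end{equation}
A \emph{trajectory} is a forward segment of an integral curve of $H_p$ in $\{p=0\}$, and its \emph{action} is $\int\zeta\cdot dz$.

Define $\vartheta\in[0,\pi]$ by $\cos\vartheta=-\xi/|\zeta|_{g_0}$. Along a non-radial geodesic of the cone, $r\sin\vartheta$ is constant and $\vartheta$ increases from $0$ to $\pi$. It is arclength on the projected geodesic in $Y$.

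A \emph{cutoff} is an operator $Q\in\Psi^{-\infty,0}$ with $\WF'(Q)\subset\{\frac12<|\zeta|<2\}$ such that, near each of $\cR_\pm$, either $Q$ or $\Id-Q$ is microlocally trivial. Its \emph{range} $I(Q)$ is the smallest interval containing $\vartheta(\WF'(Q))$.

The transpose $H^t$ is obtained by changing the sign of $A$. Transposition sends $\zeta$ to $-\zeta$ and $\vartheta$ to $\pi-\vartheta$. It reverses trajectories and preserves their action. A prime marks an object associated with $H^t$ and the right variable $z'$.

In the coordinates $\tz=(r/b,y)$, over compact subsets of the cone, $P$ is a semiclassical operator with parameter $1/b$. As $b\to\infty$ its coefficients converge in $C^\infty$ to those of $\Delta_{g_0}-1$. We write $p_b$ for the rescaled symbol, and use the subscript $\infty$ for the exact cone.

\subsection{Eikonal coordinates}

\begin{lemma}\label{eikonal}
There is a real $\Phi\in C^\infty(M)$ with $\Phi/r-1\in S^o$ and $p(z,d\Phi)=0$ for large $r$.
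\end{lemma}

\begin{proof}
Put $\rho=\log r$ and $\Phi=r(1+f)$. Near $\cR_+$ the equation $p=0$ reads $\xi=1+q(\rho,y,\mu)$. Here $q-q_0\to0$ with all derivatives, where $q_0=(1-|\mu|^2)^{1/2}-1$. So we solve
\begin{equation}\label{HJ}
\pa_\rho f+f=q(\rho,y,d_yf),\qquad f|_{\rho=\rho_0}=0,
\end{equation}
with $\rho_0$ large. Covariant differentiation on $Y$ gives
\[
(\pa_\rho-\pa_\mu q\cdot\nabla+1)\nabla^kf=F_k,\qquad k\ge1.
\]
Each term of $F_k$ either contains a derivative of $q-q_0$ or is at least quadratic in $\nabla f,\dots,\nabla^kf$. For $k\ge3$ it is at most linear in $\nabla^kf$.

Let $N_k(\rho)=\sum_{j=1}^k\sup_y|\nabla^jf|$. Integrating along characteristics gives $\dot N_2\le-N_2+CN_2^2+o(1)$ while $N_2$ is small. Hence $N_2$ stays small and tends to zero. In particular the characteristics do not cross, and the solution is global. For $k\ge3$, induction gives $F_k=o(1)\nabla^kf+o(1)$, so $N_k\to0$. Finally \eqref{HJ} controls $f$ and its $\rho$-derivatives.
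\end{proof}

The proof also shows that, for large $\rho$,
\begin{equation}\label{rate}
\dot N_k\le-\tfrac12N_k+C_k\omega_k(\rho),
\end{equation}
where $\omega_k$ is the supremum, at radius $e^\rho$, of finitely many derivatives of the coefficients. Until Section~\ref{sec:rates} we use only the two properties of $\Phi$ stated in the lemma.

The velocity field $W=2(d\Phi-A)^\sharp$ has the form $\nu(\pa_r+r^{-1}\beta)$, where $\beta$ is tangent to $Y$ and
\begin{equation}\label{W}
\nu-2,\quad\beta,\quad r\nu^{-1}\dv W-(n-1)\quad\text{lie in }S^o.
\end{equation}
Let $y_b(z)\in Y$ be the point where the integral curve of $W$ through $z$ meets $\{r=b\}$. The \emph{eikonal coordinates} at scale $b$ are $t=b/r$ and $y_b$. Define $m_b$ and $U_b$ by
\[
(W+\tfrac12\dv W)m_b=0,\qquad m_b|_{r=b}=1,\qquad U_b=e^{i\Phi}m_b.
\]

Consider functions of $t,t'\in(0,C]$, or of $t$ alone, and of further variables $y$ in a compact set. We write $f\in\cA$ if
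\[
|(t\pa_t)^i(t'\pa_{t'})^j\pa_y^\alpha f|\le C_{ij\alpha\ep}(tt')^{-\ep}\quad\text{for all }i,j,\alpha\text{ and all }\ep>0.
\]
We write $f\in\cB$ if $f$, $\pa_tf$, $\pa_{t'}f$ and $\pa_t\pa_{t'}f$ lie in $\cA$. Elements of $\cB$ are bounded conormal functions, continuous up to $t=0$ and $t'=0$. By the chain rule, $\cB$ is preserved by composition, inversion and flows in the variables $y$. If a bounded family in $\cA$ or $\cB$ converges locally in $\{t,t'>0\}$, then it converges in that space.

In the time $\log r$, the angular part of the flow of $W$ is generated by $\beta$. Any fixed number of derivatives of $\beta$ are smaller than $\ep$ outside a compact set. By Gronwall's inequality, the derivatives of the map $y\mapsto y_b$ and of its inverse are therefore bounded in $\cA$, uniformly in $b$. So are the functions $(t^{-(n-1)/2}m_b)^{\pm1}$. On compact subsets of $\{t>0\}$ we have $y_b\to y$ and $m_b\to t^{(n-1)/2}$ in $C^\infty$.

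For large $r$ the eikonal equation gives
\begin{equation}\label{conj1}
e^{-i\Phi}Pe^{i\Phi}=-i(W+\tfrac12\dv W)+\Delta_g.
\end{equation}
In eikonal coordinates $W=-\nu b^{-1}t^2\pa_t$, so
\begin{equation}\label{conj2}
U_b^{-1}PU_b=\nu t^2\big(ib^{-1}\pa_t+b^{-2}L_b\big),\qquad L_b=\nu^{-1}r^2m_b^{-1}\Delta_gm_b.
\end{equation}
The operator $L_b$ is of second order in $t\pa_t$ and $\pa_{y_b}$, with coefficients bounded in $\cA$. We denote its principal symbol by $\kappa_b(t,y_b,\tau,\eta)$. Thus infinity is reached at the finite time $t=0$, by a semiclassical evolution with integrable coefficients.

\subsection{Legendre distributions}
Fix a large $b_0$. Put $m=m_{b_0}$ and $U=U_{b_0}$, extended smoothly and without zeros to $M$. Define
\[
\cO=U\cB,\qquad\cD=U(z)U'(z')\cB.
\]
Here $\cB$ refers to eikonal coordinates at scale $b_0$ near infinity and to ordinary smoothness in the interior. These spaces consist of the outgoing waves and of the kernels that are outgoing in both variables.

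A family of kernels is \emph{negligible} if it is $O(b^{-\infty})$ in $\cD$; its integral over $b$ then lies in $\cD$. Note that $y_b$ and $m_b/m$ are functions of $y_{b_0}$ alone, with derivatives polynomially bounded in $b$. So a change between the scales $b$ and $b_0$ costs only powers of $b$.

\begin{Def}\label{families}
A \emph{Legendre family} is a family of kernels
\begin{equation}\label{family}
K_b=b^{(k-n+1)/2}m_b(z)m'_b(z')\int_{\RR^k}e^{i\phi_b}a_b\,dv,\qquad\phi_b=\Phi(z)+\Phi'(z')+b\varphi_b,
\end{equation}
where $a_b$ and $\varphi_b$ are functions of $(t,y_b,t',y'_b,v)$. The amplitudes $a_b$ are bounded in $\cB$ and supported in a fixed compact set, which may meet $t=0$ and $t'=0$. Near this set the $\varphi_b$ are real and converge in $\cB$ to a smooth function $\varphi_\infty$, and the following conditions hold.
\begin{itemize}
\item[(i)] Where $d_v\varphi_\infty=0$, the differentials $d(\pa_{v_j}\varphi_\infty)$ are independent. Here $t$ is held fixed if $t=0$, and $t'$ is held fixed if $t'=0$.
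\item[(ii)] Where $d_v\phi_b=0$, a trajectory runs from $(z',-d_{z'}\phi_b)$ to $(z,d_z\phi_b)$, and $\phi_b$ equals its action.
\end{itemize}
A \emph{diagonal family} is one of the form
\begin{equation}\label{diag}
G_b=b\int_0^\infty\!\!\int_{\RR^n}e^{ib(\gamma_b(s,\tz,\zeta)-\tz'\cdot\zeta)}a_b(s,\tz,\tz',\zeta)\,d\zeta\,ds,
\end{equation}
or the transpose of such a family for $H^t$. Here $\pa_s\gamma_b+p_b(\tz,\pa_{\tz}\gamma_b)=0$ and $\gamma_b|_{s=0}=\tz\cdot\zeta$. The $a_b$ are bounded in $C_c^\infty$ and supported where $s$ is small.
\end{Def}

\begin{Def}\label{classes}
An \emph{intersecting Legendre distribution} is a finite sum of integrals $\int^\infty G_b\,db/b$ of diagonal families. A \emph{Legendre conic pair} is a finite sum of integrals $\int^\infty K_b\,db/b$ of Legendre families, plus an element of $\cD$.
\end{Def}

These integrals are locally finite, since the families are supported in $r,r'\ge b/C$. A bounded range of $b$ contributes an element of $\cD$.

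Formula \eqref{diag} is the Melrose--Uhlmann form \cite{MU} used in \cite{HV2}. Formula \eqref{family} is the conic pair of \cite{HV2} decomposed according to scale, their variables $s$ and $x/s$ being our $t$ and $1/b$. The limit phase parametrizes part of their Legendrian $L_+$. The prefactor corresponds to the orders $-1/2$ at $L_+$ and $(n-1)/2$ at the left and right boundaries, and $\cD$ corresponds to the order $(n-2)/2$ at $L^\#$.

\section{Calculus for Legendre distributions}\label{sec:calculus}

\subsection{The action}
Fix $\ep_0>0$ such that $20\ep_0$ is less than $1$ and less than the injectivity radius of $Y$. Let $\Omega$ be the set of pairs of distinct points $\tz,\tz'$ of the cone with $d_h(y,y')<20\ep_0$. We add to $\Omega$ the faces $t=0$ and $t'=0$, but not their corner, and near these faces we identify points by their eikonal coordinates.

On the cone, such a pair is joined by a segment without conjugate points, of length
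\[
\sigma_\infty=\big(\tilde r^2+\tilde r'^2-2\tilde r\tilde r'\cos d_h(y,y')\big)^{1/2},\qquad\tilde r=r/b.
\]
The function $\psi_\infty=\sigma_\infty-\tilde r$ is smooth up to $t=0$, where it equals $-\tilde r'\cos d_h(y,y')$. Consequently,
\begin{equation}\label{twist}
\tz\mapsto-d_{\tz'}\psi_\infty\ \text{ is a submersion to the unit cosphere at }\tz',
\end{equation}
and at $t=0$ this remains true with $t$ held fixed.

\begin{lemma}\label{action}
On a compact subset of $\Omega$, and for large $b$, there is a unique trajectory from $z'$ to $z$ close to the segment. Its action $\sigma(z,z')$ is a phase as in Definition~\ref{families}, with $k=0$.
\end{lemma}

\begin{proof}
Where $t,t'\ge t_1>0$ this follows from the implicit function theorem, which gives $\sigma/b\to\sigma_\infty$ in $C^\infty$. By transposition it remains to treat $t\le t_1$, with $\tz'$ as a parameter in a compact set.

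Write $\sigma=\Phi(z)+b\psi_b$. By \eqref{conj2} the eikonal equation is
\[
\pa_t\psi=\kappa_b(t,y_b,t\pa_t\psi,\pa_{y_b}\psi).
\]
On bounded sets, $t\kappa_b=O(t^{1/2})$ with all derivatives. So for small $t$ the equation can be solved for $\pa_t\psi$, and becomes $\pa_t\psi=q_b(t,y_b,\pa_{y_b}\psi)$ with $q_b$ bounded in $\cA$.

The characteristic system has right side in $\cA$, which is integrable at $t=0$. By Gronwall's inequality, its flow from $t_1$ to $t\in(0,t_1]$ is bounded in $\cB$ and is within $O(t_1^{1/2})$ of the identity in $C^1$. The $C^2$ norm of $\psi_\infty(t_1,\cdot)$ is bounded independently of $t_1$. Fix $t_1$ small and then take $b$ large. The flow then carries the graph of $\pa_{y_b}\psi_b(t_1,\cdot)$ to a graph for every $t\in(0,t_1]$. Hence $\psi_b$ extends to $t=0$ and is bounded in $\cB$. It converges to $\psi_\infty$ locally in $\{t>0\}$, and therefore in $\cB$.
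\end{proof}

We call a Legendre family \emph{elementary} if $k=0$, its phase is $\sigma$, and it is supported in a compact subset of $\Omega$.

\subsection{Cutoffs}

\begin{lemma}\label{cutoffs}
Let $Q$ be a cutoff.

\emph{(a)} $Q$ preserves $\cO$ and $\cD$. It maps a Legendre or diagonal family to one with the same phase, plus a negligible family. On $t\ge c>0$, the new amplitude is $O(b^{-\infty})$ where the $z$-differential of the phase stays away from $\WF'(Q)$. The same holds for $\Id-Q$.

\emph{(b)} If $\WF'(Q)$ misses $\cR_+$, then $Q$ maps $\cO$ to $\cS$. The new amplitude can then be taken supported in $t\ge c>0$, with an error that is $O(b^{-\infty})$ in $\cS\hot\cO'$.
\end{lemma}

\begin{proof}
Modulo a Schwartz kernel, we may assume that the kernel of $Q$ is supported where $|\log(r/r')|+d_h(y,y')$ is small. On $t\ge c$ we apply the semiclassical stationary phase expansion of $Q(e^{i\phi}a)$, treating all variables other than $z$ as parameters.

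For $t\le2c$ we have $|d_z\phi_b-d\Phi|_g\le Ct^{1/2}$, so $d_z\phi_b$ is close to $\cR_+$ if $c$ is small. All derivatives of $\phi_b$ by $r\pa_r$ and $\pa_y$ are $O(r)$. Whichever of $Q$ and $\Id-Q$ is trivial near $\cR_+$ therefore gives $O(r^{-\infty})$, by non-stationary phase at scale $r$. After the factor $U_b'$ is removed, derivatives in the right variables cost only powers of $b\le Cr$. The same argument applies to $\cO$ and $\cD$.
\end{proof}

By transposition there is a corresponding statement for composition on the right.

\subsection{Composition}

\begin{prop}\label{composition}
Let $K^1$ be the integral of an elementary family supported in $t'\ge c>0$, and let $K^2_b$ be a Legendre family supported in $t\ge c$. Then $K^1r^{-1}K^2_b$ is a finite sum of Legendre families and a negligible family.
\end{prop}

\begin{proof}
The intermediate point $w$ has $r(w)$ comparable to $b$, so only scales comparable to $b$ contribute to $K^1$. They share the phase $\sigma$, and so combine into one elementary family at scale $b$. The volume element is $b^n$ times a smooth density in $\tilde w$. Hence the composite is
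\[
b^{k/2}m_b(z)m'_b(z')\int e^{i\phi_b}a_b\,d\tilde w\,dv,\qquad\phi_b=\sigma(z,w)+\phi^2_b(w,z',v).
\]
Here $a_b$ is bounded in $\cB$, and $\phi_b=\Phi(z)+\Phi'(z')+b\varphi_b$ with $\varphi_b\to\varphi_\infty$ in $\cB$. The power of $b$ is the one prescribed in \eqref{family} for $k+n-1$ phase variables. We must therefore remove one variable.

By a partition of unity we may assume that $a_b$ is supported near one point. If $d_{\tilde w,v}\varphi_\infty\ne0$ there, integration by parts shows that the family is negligible. Otherwise the two limit phases determine the same unit covector at $\tilde w$. Choose a coordinate $w_1$ with $H_{p_\infty}w_1\ne0$ at this covector, and write $\tilde w=(w_1,w'')$. We regard $w_1$ as a parameter and $\theta=(w'',v)$ as the phase variables.

We first check condition (i). Throughout, $t$ or $t'$ is held fixed if it vanishes at the chosen point. By (i) for $K_b^2$, every critical point of $\varphi^2_\infty$ is a limit of critical points with $b<\infty$ and $t'>0$. By (ii), its critical manifold therefore immerses as a Lagrangian on which $p_\infty$, evaluated at the left covector, vanishes. So $H_{p_\infty}$ is tangent to it, and $dw_1\ne0$ on it. Hence the forms $d(\pa_{v_j}\varphi^2_\infty)$ remain independent when $w_1$ is fixed. They do not involve $z$. On the other hand, the $n-1$ functions $\pa_{w''}\varphi_\infty$ have independent differentials in $z$. This follows from \eqref{twist}, because the $w''$-components are local coordinates on the unit cosphere. Thus all the forms $d(\pa_{\theta_j}\varphi_\infty)$ are independent.

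Next suppose that $d_\theta\phi_b=0$. The covectors $-d_w\sigma$ and $d_w\phi^2_b$ both lie in $\{p=0\}$ and have the same $w''$-components. Both are close to a point where $\pa p_\infty/\pa\zeta_1\ne0$, so they are equal. The two trajectories therefore join and their actions add, which proves (ii). We also see that
\begin{equation}\label{slide}
\pa_{w_1}\varphi_b=0\quad\text{wherever }d_\theta\varphi_b=0 .
\end{equation}

Finally we remove $w_1$, by the deformation argument for the equivalence of phase functions (compare \cite{Ho}). By (i), the functions $\pa_{\theta_j}\varphi_b$ can be completed to local coordinates, uniformly in $b$, $w_1$ and the variables held fixed. Taylor's formula and \eqref{slide} then give
\[
\pa_{w_1}\varphi_b=\sum_jc_j\,\pa_{\theta_j}\varphi_b,\qquad c_j\text{ bounded in }\cB.
\]
The flow of $\pa_{w_1}-\sum c_j\pa_{\theta_j}$ preserves $z$, $z'$ and $\varphi_b$. It yields a change of the variable $\theta$, bounded in $\cB$, that turns the phase at $w_1$ into the phase at one fixed value of $w_1$. The integration in $w_1$ now affects only the amplitude.
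\end{proof}

\section{The radiation condition}\label{sec:radiation}

Put $\cH^\ell=r^{-\ell}L^2$. We say that $u$ has \emph{order} $\ell$ on a subset of $\Sigma$ if it is microlocally in $\cH^\ell$ there.

\begin{lemma}\label{radial}
Let $u\in\cS'$ and $f=(P-i\ep)u$, where $0\le\ep\le1$, and let $-1<c<1$.

\emph{(i)} Let $\ell>-\frac12$. If $u$ has some order greater than $-\frac12$ at $\cR_-$, and $f$ has order $\ell+1$ on $\Sigma\cap\{\xi\le c\}$, then $u$ has order $\ell$ on that set.

\emph{(ii)} Let $\ell<-\frac12$. If $u$ has order $\ell$ on $\Sigma\cap\{\xi=c\}$, and $f$ has order $\ell+1$ on $\Sigma\cap\{\xi\ge c\}$, then $u$ has order $\ell$ on the latter set. This remains true for systems $P+r^{-1}C$, where $C$ is a matrix with entries in $\Psi^{1,0}$ whose symbol tends to zero at $\cR_+$.

The corresponding estimates are uniform in $\ep$.
\end{lemma}

\begin{proof}
These are Melrose's estimates \cite{Me,V2}. We recall the commutant, to show that no rate of decay enters. For large $r$ let
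\[
a=r^{\ell+1/2}(1+\delta r)^{-N}e^{-K\xi}\chi(\xi)\chi_0(p),\qquad0<N\le\tfrac12,
\]
where $\chi,\chi_0\ge0$, $\chi_0$ is supported near $0$, and $\dot\chi$ is supported in $(-1,1)$. By \eqref{flow},
\[
rH_pa=\Big[2\xi\Big(\ell+\frac12-\frac{N\delta r}{1+\delta r}\Big)-2K|\mu|^2+o(1)\Big]a+\big(2|\mu|^2+o(1)\big)\frac{\dot\chi}\chi\,a.
\]
Assume that $\ell+\frac12>N$ if $-1\in\supp\chi$, and that $\ell+\frac12<0$ if $1\in\supp\chi$. Take $K$ large and $\supp\chi_0$ small. For large $r$ the bracket is then below a negative constant on $\supp a$, uniformly in $\delta$. The last term is nonpositive except where $\dot\chi>0$.

In the commutator identity for $\operatorname{Op}(a)^*\operatorname{Op}(a)$, the term $i\ep$ contributes $2\ep\|\operatorname{Op}(a)u\|^2$ with the favourable sign. Apply the sharp G\aa rding inequality and let $\delta\to0$, regularizing as in \cite{V2}. We find that $u$ has order $\ell$ where $\chi>0$, provided that $u$ has order $\ell-N$ and $f$ has order $\ell+1$ on $\supp\chi$, and that $u$ has order $\ell$ where $\chi$ increases.

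Now raise $\ell$ in steps. For (i), first take $\chi$ nonincreasing and vanishing for $\xi$ slightly above $-1$. Then take $\chi\in C_c^\infty(-1,1)$ increasing only near $-1$. For (ii), take $\chi$ increasing only near $c$. The matrix $C$ adds to the bracket a term that is small near $\cR_+$ and is absorbed by $K|\mu|^2$ elsewhere.
\end{proof}

\begin{prop}\label{LAP}
Let $f\in\cS'$ with $\WF(f)\cap\cR_-=\emptyset$. Then $Rf=\lim_{\ep\downarrow0}(P-i\ep)^{-1}f$ exists in $\cS'$. It is the only solution of $Pu=f$ that has order greater than $-\frac12$ at $\cR_-$. In particular $1$ is not an eigenvalue of $H$. Moreover:

\emph{(a)} $R$ maps $r^{-2}U\cA$, and hence $\cS$, continuously to $\cO$.

\emph{(b)} If $Q_1,Q_2$ are cutoffs and $I(Q_1)$ lies strictly to the left of $I(Q_2)$, then $Q_1RQ_2$ has a Schwartz kernel.
\end{prop}

\begin{proof}
\emph{Step 1: regularity.} Suppose that $Pu=f\in r^{-2}U\cA$ and that $u$ has order greater than $-\frac12$ at $\cR_-$. Since $\WF(f)\subset\cR_+$, Lemma~\ref{radial}(i) and ellipticity give $\WF(u)\subset\cR_+$.

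We use a test module, as in \cite{HMV}. Let $Z^\alpha$ denote products of $r\pa_r$ and of finitely many vector fields spanning $TY$. By \eqref{W} and \eqref{conj1}, the operator $\tilde P=re^{-i\Phi}Pe^{i\Phi}$ lies in
\[
-2ir\pa_r-i(n-1)+S^o\Diffb^1+S^{-1}\Diffb^2 .
\]
Since $r\pa_r$ commutes with $Z^\alpha$,
\[
[\tilde P,Z^\alpha]=\sum_{|\gamma|\le|\alpha|}C_{\alpha\gamma}Z^\gamma,\qquad C_{\alpha\gamma}\in S^o+S^{-1}\Diffb^1.
\]
The symbol of $e^{i\Phi}C_{\alpha\gamma}e^{-i\Phi}$ tends to zero at $\cR_+$. So the vector $(e^{i\Phi}Z^\alpha e^{-i\Phi}u)_{|\alpha|\le k}$ solves a system as in Lemma~\ref{radial}(ii). Its wavefront set lies in $\cR_+$, and the right side is in $\cH^{\ell+1}$ for every $\ell<-\frac12$. Hence the vector lies in $\cH^\ell$ for these $\ell$. Sobolev embedding gives $u/U\in\cA$, and \eqref{conj2} then gives $\pa_t(u/U)\in\cA$. Thus $u\in\cO$, with continuous estimates.

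\emph{Step 2: flux.} Suppose in addition that $f=0$, and write $u=Uv$. By Green's formula the flux of $u$ through $\{r=\rho\}$ vanishes. This flux is
\[
\tfrac12\int_{r=\rho}|v|^2m^2g(W,\mathbf n)+O(\rho^{-1/2}),
\]
where $\mathbf n$ is the unit normal. The field $m^2W$ is divergence free, so in eikonal coordinates the positive measure appearing here does not depend on $\rho$. Hence $v|_{t=0}=0$. Iterating $v=ib_0^{-1}\int_0^tL_{b_0}v$ gives $v\in t^j\cA$ for all $j$, so $u\in\cS$.

\emph{Step 3: vanishing.} We show that $u=0$ by the method of Froese and Herbst \cite{FH}. Extend $r$ to a smooth function $r\ge1$ on $M$. For $\tau,N\ge1$ put
\[
F=\tau N\log(1+r/N),\qquad v=e^Fu,\qquad\gamma=r^{-1}\pa_rF,
\]
and let $Z=r\nabla r$ and $J=Z-iA(Z)+\frac12\dv Z$. The operator $J$ is skew-adjoint, and
\[
\big(P-|dF|^2+2\gamma J+(Z\gamma)\big)v=0 .
\]
Pair this with $v$ and with $Jv$, and take real parts. We obtain
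\[
\langle Pv,v\rangle=\big\||dF|v\big\|^2,\qquad\big\langle([P,J]+Z|dF|^2-Z^2\gamma)v,v\big\rangle=-4\|\gamma^{1/2}Jv\|^2\le0 .
\]
Now $[P,J]-2(P+1)$ is a second order scattering operator with coefficients in $S^o$, and $Z^2\gamma=O(\tau/r)$. The first identity bounds $\|dv\|$ by $C\tau\|v\|$. It follows that for every $\delta>0$ there is $r_\delta$, independent of $\tau$ and $N$, such that
\[
\int_{r>r_\delta}\Big(2+\frac{2(\pa_rF)^2}{1+r/N}-\delta\tau^2\Big)|v|^2\le C_\delta\tau^2e^{2\tau r_\delta}.
\]
Taking $\delta=\tau^{-2}$ and letting $N\to\infty$ shows that $e^{\tau r}u\in L^2$ for every $\tau$. Now take $\delta=1$, let $N\to\infty$, and then let $\tau\to\infty$. We get $u=0$ for $r>r_1$. Unique continuation for second order elliptic operators gives $u=0$ on $M$. This proves uniqueness.

\emph{Step 4: the limit.} For general $f$ put $u_\ep=(P-i\ep)^{-1}f$, so that $\WF(u_\ep)=\WF(f)$. Measure $u_\ep$ by a weighted Sobolev norm of sufficiently low order, plus an $\cH^\ell$ norm near $\cR_-$ with $\ell>-\frac12$. Lemma~\ref{radial} and ellipticity bound this by seminorms of $f$ plus a compactly weaker norm of $u_\ep$, whose order at $\cR_-$ still exceeds $-\frac12$. If the weaker norms were unbounded, normalizing and passing to a limit would contradict uniqueness. So $u_\ep$ is bounded, and by uniqueness it converges.

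Step 1 now gives (a). In (b), Lemma~\ref{radial}(i) and ellipticity show that $Q_1RQ_2$ maps every weighted Sobolev space continuously to $\cS$.
\end{proof}

The proposition applies to $H^t$ as well, whose outgoing resolvent is $R^t$. Hence
\begin{equation}\label{smoothing}
RS\in\cO\hot\cS,\quad SR\in\cS\hot\cO',\quad RSR\in\cD\qquad\text{if }S\in\cS\hot\cS.
\end{equation}

\section{Parametrix construction}\label{sec:parametrix}

\begin{prop}\label{short}
Let $Q_1,Q_2$ be cutoffs whose ranges lie in an interval $I$ of length at most $5\ep_0$. Then $Q_1RQ_2$ is the sum of an intersecting Legendre distribution, finitely many integrals of elementary families, and an element of $\cD$. If the ranges are disjoint, the first term is absent.
\end{prop}

The proof occupies this section. Transposing if necessary, we may assume that $I\subset[\pi/3,\pi]$. By a partition of unity, $Q_2$ is a Schwartz kernel plus a finite sum of integrals $\int Q_{2,b}\,db/b$. Each $Q_{2,b}$ is a semiclassical pseudodifferential operator in a chart $\tz$, whose amplitude is bounded in $C_c^\infty$ and supported close to $\WF'(Q_2)$. By \eqref{smoothing} it suffices to study $Q_1RQ_{2,b}$.

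\subsection{Intersecting Legendrian construction}
For small $s$, the WKB construction \cite[\S10.2]{Z} gives kernels
\[
F_b(s)=\int e^{ib(\gamma_b(s,\tz,\zeta)-\tz'\cdot\zeta)}a_b\,d\zeta,\qquad(b^{-1}D_s+P)F_b=O(b^{-\infty}),\quad F_b(0)=Q_{2,b}.
\]
The bounds are uniform because the coefficients of $P$ converge. Let $\chi(s)$ equal $1$ for $s\le s_1$ and $0$ for $s\ge2s_1$, with $s_1$ small. Then
\[
G_b=ib\int_0^\infty\chi(s)F_b(s)\,ds
\]
is a diagonal family, and
\[
PG_b=Q_{2,b}-E_b+O(b^{-\infty}),\qquad E_b=-\int\dot\chi(s)F_b(s)\,ds.
\]
By Proposition~\ref{LAP},
\begin{equation}\label{first}
RQ_{2,b}=G_b+RE_b+\text{negligible}.
\end{equation}

We apply stationary phase to $E_b$ in the variables $(s,\zeta)$. We have
\[
\pa_\zeta^2\gamma_b=-s\pa_\zeta^2p_b+O(s^2),\qquad\pa_s\pa_\zeta\gamma_b=-\pa_\zeta p_b+O(s).
\]
Since $\pa_\zeta^2p_b>0$, and $\pa_\zeta p_b\ne0$ where $p_b=0$, the Hessian is nondegenerate for small $s>0$. The critical point corresponds to the short trajectory from $z'$ to $z$, and the critical value is $\sigma/b$. Thus
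\[
E_b=b^{-(n+1)/2}e^{i\sigma}e_b+O(b^{-\infty}),
\]
with $e_b$ bounded in $C_c^\infty$. On its support $\tz$ is close to $\tz'$ but bounded away from it, and the trajectory starts close to $\WF'(Q_2)$.

\subsection{Solving away the error}
We seek a solution of $PK_b=E_b$ in the form
\[
K_b=b^{(1-n)/2}m_be^{i\sigma}a=b^{(1-n)/2}U_be^{ib\psi_b}a,\qquad a\sim\sum_jb^{-j}a_j.
\]
By \eqref{conj2} and the eikonal equation,
\[
PK_b=b^{(1-n)/2}m_be^{i\sigma}\nu t^2\big(ib^{-1}Ta+b^{-2}L_ba\big),
\]
where
\[
T=(1-t\pa_\tau\kappa_b)\pa_t-\pa_\eta\kappa_b\cdot\pa_{y_b}+c_b.
\]
The coefficients of $T$ are bounded in $\cA$. Its vector field is a nonzero multiple of the velocity of the trajectories issuing from $z'$. Along these trajectories we solve
\[
iTa_0=e_b/(\nu t^2m_b),\qquad iTa_{j+1}=-L_ba_j,
\]
taking $a_j=0$ until the trajectory meets $\supp e_b$. There are two cases.

Suppose first that $I\subset[\pi-10\ep_0,\pi]$. The trajectories then move by less than $11\ep_0$ in $Y$, so they stay in a compact subset of $\Omega$ all the way to $t=0$. For small $t$ the coefficient of $\pa_t$ in $T$ is at least $\frac12$. So, by Gronwall's inequality, a right side in $\cA$ gives a solution in $\cB$. Since $L_b\cB\subset\cA$, every $a_j$ is bounded in $\cB$. An asymptotic sum gives an elementary family $K_b$ such that $PK_b-E_b$ is $O(b^{-\infty})$ in $r^{-2}U\cA$, smoothly in $\tz'$. As $K_b(\cdot,z')\in\cO$, Proposition~\ref{LAP} shows that $RE_b-K_b$ is negligible.

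Otherwise $\sup I<\pi-5\ep_0$. Multiply $a$ by a smooth function of the angle $\vartheta$ of the conic segment at its endpoint $\tz$. We take this function equal to $1$ for $\vartheta\le\sup I+\ep_0$ and to $0$ for $\vartheta\ge\sup I+2\ep_0$. Now $K_b$ is an elementary family supported in a compact subset of $\{t,t'>0\}$, and
\[
PK_b=E_b+\tilde E_b+O(b^{-\infty}),
\]
where $\tilde E_b$ contains the derivatives of this function. By Lemma~\ref{cutoffs}, $\tilde E_b=Q_3\tilde E_b+O(b^{-\infty})$ for a cutoff $Q_3$ whose range lies strictly to the right of $I$. By Proposition~\ref{LAP}(b), $Q_1R\tilde E_b$ is negligible.

In both cases \eqref{first} gives
\[
Q_1RQ_{2,b}=Q_1G_b+Q_1K_b+\text{negligible}.
\]
Apply Lemma~\ref{cutoffs} and integrate in $b$. If the two ranges are disjoint, choose $s_1$ so small that the flow for time $2s_1$ keeps the support of the amplitude of $Q_{2,b}$ away from $\WF'(Q_1)$. Then $Q_1G_b$ is negligible. This proves Proposition~\ref{short}.

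\section{Resolvent from parametrix}\label{sec:resolvent}

If $C\in\Psi^{0,0}$ and $\WF'(C)$ misses $\Sigma$, then $C=PB+S$, where $B\in\Psi^{-2,0}$, $\WF'(B)\subset\WF'(C)$ and $S$ is Schwartz. Hence
\begin{equation}\label{elliptic}
RC=B+RS,
\end{equation}
and there is a similar formula for $CR$.

Choose finitely many cutoffs, with ranges of length at most $\ep_0$, whose sum is microlocally the identity near $\Sigma$. By \eqref{elliptic} and \eqref{smoothing}, $R$ equals the sum of the products $Q_1RQ_2$, over pairs of these cutoffs, modulo $\Psi^{-2,0}+\cD$. If the two ranges meet, Proposition~\ref{short} applies. If $I(Q_1)$ lies strictly to the left of $I(Q_2)$, the product is Schwartz. Theorem~\ref{main} is therefore a consequence of Proposition~\ref{LAP} and the following result.

\begin{prop}
Let $Q_1,Q_2$ be cutoffs with ranges of length at most $\ep_0$, and suppose that $I(Q_2)$ lies strictly to the left of $I(Q_1)$. Then $Q_1RQ_2$ is a Legendre conic pair.
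\end{prop}

\begin{proof}
We use induction on the gap between the ranges. If it is at most $3\ep_0$, we apply Proposition~\ref{short}. Otherwise let $\vartheta_1=\min I(Q_1)$ and $I_*=(\vartheta_1-2\ep_0,\vartheta_1-\ep_0)$. Choose a smooth function $\theta(\vartheta)$ that passes from $0$ to $1$ within a compact subinterval of $I_*$. Choose also $\chi\in C_c^\infty(0,\infty)$ equal to $1$ near $[\frac12,2]$. Let $\Theta$ be a quantization of $\theta(\vartheta)\chi(|\zeta|)$. Then $\Theta Q_2$ and $Q_1(\Id-\Theta)$ are Schwartz.

For $f\in\cS$, the uniqueness in Proposition~\ref{LAP} gives
\[
\Theta RQ_2f=R\big([P,\Theta]RQ_2f+\Theta Q_2f\big).
\]
By \eqref{smoothing}, it follows that
\[
Q_1RQ_2=Q_1R[P,\Theta]RQ_2\quad\text{modulo }\cD.
\]
We can write $[P,\Theta]=Q_3r^{-1}Q_4+C$, where $Q_3,Q_4$ are cutoffs with ranges in $I_*$, and $\WF'(C)$ misses both $\Sigma$ and $\WF'(Q_1)$. By \eqref{elliptic} and \eqref{smoothing}, $C$ contributes an element of $\cD$. Thus
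\begin{equation}\label{huygens}
Q_1RQ_2=(Q_1RQ_3)\,r^{-1}\,(Q_4RQ_2)\quad\text{modulo }\cD.
\end{equation}

Proposition~\ref{short} applies to the first factor, with disjoint ranges. The induction hypothesis applies to the last factor, whose gap is positive and smaller by at least $\ep_0$. Neither $Q_3$ nor $Q_4$ meets the radial sets. Insert a slightly larger cutoff next to each of them, and apply Lemma~\ref{cutoffs}(b) and \eqref{smoothing}. The first factor becomes a sum of integrals of elementary families supported in $t'\ge c$, plus an element of $\cO\hot\cS$. The last becomes a sum of integrals of Legendre families supported in $t\ge c$, plus an element of $\cS\hot\cO'$.

Every product involving one of these remainders lies in $\cD$. Indeed the remainder decays rapidly in the intermediate variable, while a family is supported in $r,r'\ge b/C$ and has seminorms polynomial in $b$. The remaining products are covered by Proposition~\ref{composition}.
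\end{proof}

\begin{rem}
The proof gives the phases explicitly. In \eqref{huygens} the intermediate covector is not radial, so the coordinate $w_1$ in Proposition~\ref{composition} can be taken angular. Each phase is then a sum of actions $\sigma$ along a broken trajectory from $z'$ to $z$, whose vertices range over fixed conic hypersurfaces. In unscaled variables it does not depend on $b$, and the integration in $b$ acts only on the amplitude.
\end{rem}

\section{Rates of decay}\label{sec:rates}

\subsection{The Dini condition}

\begin{proof}[Proof of Theorem~\ref{dini}]
(i) Under \eqref{Dini}, the inequality \eqref{rate} shows that each $N_k$ is integrable in $\rho=\log r$. By \eqref{HJ}, the function $\Phi/r-1$ then satisfies \eqref{Dini}, and so do the quantities in \eqref{W}. Gronwall's inequality now applies with integrable coefficients. It shows that the map $y\mapsto y_b$, its inverse, and $(t^{-(n-1)/2}m_b)^{\pm1}$ are bounded with all derivatives $t\pa_t$, $\pa_y$, uniformly in $b$. The same holds for $H^t$. Changing coordinates in Definition~\ref{families} and in $\cD$ gives the first assertion. Proposition~\ref{LAP}(a) gives the second.

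(ii) Let $\chi\in C_c^\infty(0,1)$ be nonnegative with integral $1$, and put $\tilde\omega(r)=\int\omega(re^s)\chi(s)\,ds$. Then $(r\pa_r)^j\tilde\omega=O(\omega)$ for all $j$, and $\int^\infty\tilde\omega\,dr/r=\infty$. Choose a real $c\in C^\infty(\mathbb S^{n-1})$ that vanishes to second order at a point $y_0$ and has $\dv\nabla c(y_0)=-2$. For large $r$ set
\[
\Phi=r\big(1+\tilde\omega(r)c(y)\big),\qquad V=1-|d\Phi|^2 .
\]
Then $V$ satisfies the required bounds, and $\Phi$ has the properties in Lemma~\ref{eikonal}.

The ray $y=y_0$ is an integral curve of $W=2\nabla\Phi$. On it $W=2\pa_r$ and $\frac12\dv W=(n-1-2\tilde\omega)/r$. Therefore
\[
r^{(n-1)/2}m(r,y_0)=C\exp\int_{b_0}^r\tilde\omega(\rho)\,\frac{d\rho}\rho\longrightarrow\infty .
\]
Put $v_0=1$ and $v_{j+1}=ib_0^{-1}\int_0^tL_{b_0}v_j\in t^{j+1}\cA$. Let $v\sim\sum v_j$, cut off to large $r$. By \eqref{conj2}, $f=P(Uv)$ is Schwartz. By Proposition~\ref{LAP}, $Rf=Uv$. Since $v\to1$ at infinity, $r^{(n-1)/2}Rf$ is unbounded.
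\end{proof}

\subsection{Complete expansions}

\begin{proof}[Proof of Theorem~\ref{phg}]
Let $\cE_0$ be the smallest index set that is closed under addition and contains $(0,0)$, $(1,0)$ and the indices of the coefficients. Here $(\gamma,k)$ stands for $x^\gamma(\log x)^k$. Let $\cE$ be generated in the same way after allowing one more logarithm at $\gamma=1$. For smooth coefficients, $\cE=\{(j,k):0\le k\le j\}$. Fix $\delta\in(0,\frac12)$ below all the positive exponents.

Call a function \emph{regular} if it is jointly polyhomogeneous, with index set $\cE$, in the boundary variables on which it depends. We choose all cutoffs with regular symbols, and check that every step of the proof of Theorem~\ref{main} preserves regularity.

By Taylor's formula, regularity is preserved by composition, by the implicit function theorem, and by solving ordinary differential equations over compact intervals of the smooth variables. It is therefore also preserved by stationary phase and by asymptotic summation in $1/b$. This covers the pseudodifferential constructions, Lemma~\ref{cutoffs}, Proposition~\ref{composition}, and all constructions in $\{t,t'\ge c\}$. Three steps remain.

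The first is the eikonal equation. By \eqref{rate}, $f\in S^{-\delta}$. In \eqref{HJ} we have $\pa_\mu q=O(x^\delta)+O(|\mu|)$. So an expansion of $f$ modulo $S^{-N}$ gives one of the right side modulo $S^{-N-\delta}$. Inverting $\pa_\rho+1=1-x\pa_x$ preserves expansions, and creates a logarithm only at the exponent $1$. By iteration $f$ is regular, and so are the quantities in \eqref{W}.

The second is integration up to $t=0$. This occurs for the flow of $W$, for $\log(t^{-(n-1)/2}m_b)$, for the characteristics in Lemma~\ref{action}, and for the transport equations. Taken in this order, each is a system
\[
t\pa_t\Gamma=F(1/b,t,\Gamma),
\]
with regular data at $t=t_1$, where $F$ is regular and $O(t^\delta)$. Substitute a formal series in $1/b$. Its higher coefficients solve linear equations of the same kind, and Gronwall's inequality estimates the remainders. So $\Gamma$ has an expansion in $1/b$, with coefficients and remainders that are bounded conormal in $t$. Now insert $\Gamma$ repeatedly into
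\[
\Gamma(t)=\Gamma(0)+\int_0^tF\,\frac{dt}t.
\]
Each insertion preserves the expansion in $1/b$ and improves the expansion in $t$ by $t^\delta$. No new logarithms appear, because the exponents of $F$ in $t$ are positive. Hence $\Gamma$ is regular. In particular $L_b$ has regular coefficients.

The third is Proposition~\ref{LAP}(a). If $r^2f/U$ is regular, then $v=Rf/U\in\cB$ satisfies
\[
\pa_tv=ib_0^{-1}L_{b_0}v+\text{regular}.
\]
The same iteration shows that $v$ is regular, with continuous estimates.

Finally, the negligible terms arise from Taylor remainders and integrations by parts with regular phases and amplitudes. For fixed $b$, the factor $e^{ib\varphi_b}$ is regular in $(t,t')$, with seminorms polynomial in $b$. So these terms are $O(b^{-\infty})$ in the seminorms of regular functions too, and the term in $\cD$ has a regular amplitude.
\end{proof}

\begin{rem}
For smooth coefficients, $q(\rho,y,0)=\alpha(y)x+O(x^2)$, and so $\Phi=r+\alpha(y)\log r+O(1)$. The gravitational condition of \cite{HV2} makes $\alpha$ constant. In general the factor $e^{i\Phi}$ and the logarithmic terms of $\varphi_b$ produce the variable exponents anticipated there. In the short range case $\alpha=0$ and no logarithm is created, so all phases and amplitudes are smooth.
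\end{rem}

\end{document}
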